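\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\adag}{a^{\dagger}}
\newcommand{\Gd}{\Gamma_{\dagger}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\nr}[1]{\|#1\|}
\newcommand{\nD}[1]{\|#1\|_{\mathcal{D}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\bd}{\bar{\delta}}
\newcommand{\ta}{\tilde{a}}
\newcommand{\tp}{\tilde{p}}
\newcommand{\tu}{\tilde{u}}
\newcommand{\half}{\tfrac12}

\begin{document}

\title{Sharp Conditions for Fast Convergence of the Locally Competitive Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Locally Competitive Algorithm (LCA) is a network of differential equations whose steady state solves an $\ell_1$-regularized least-squares problem. The known bounds on its active set, and the speed estimates that rest on them, require a restricted isometry constant below $1/2$ and a threshold proportional to the norm of the signal. This paper removes the second requirement and replaces the first by a sharp one.

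Let the signal have $S$ nonzero entries, and let the restricted isometry constant of order $S+k$ be below $\sqrt{k/(S+k)}$. For every initial state and every threshold above a multiple of the noise level, we give an explicit time after which fewer than $k$ nodes outside the true support are active and convergence is exponential. If the threshold decays exponentially from a large value, the bound on the active set holds at all times. This proves a behavior that Balavoine, Rozell and Romberg observed in simulation. The constant $\sqrt{k/(S+k)}$ cannot be increased for any $S$ and $k$. We also find the optimal constant in the bound for large thresholds. Finally, for a fixed signal and no noise, about $2S\log N$ Gaussian measurements in dimension $N$ keep every node outside the support inactive forever.
\end{abstract}

\section{Introduction}

\IEEEPARstart{S}{parse} recovery asks for a vector $\adag\in\R^N$ with $S$ nonzero entries, given $M$ linear measurements $y=\Phi\adag+\epsilon$. A standard estimate in Compressed Sensing (CS) is the minimizer $a^*$ of
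\begin{equation}
V(a)=\half\nr{y-\Phi a}_2^2+\lambda\nr{a}_1 .
\label{eq:V}
\end{equation}
The Locally Competitive Algorithm (LCA) of Rozell et al.~\cite{rozell} computes $a^*$ as the steady state of a network of thresholding nodes that is suited to analog hardware. Such a network is useful only if it settles quickly, and its speed depends on how many nodes are active along the way.

Balavoine, Rozell and Romberg~\cite{brr13,brr15} bounded the number of active nodes by means of the Restricted Isometry Property (RIP). To keep this number below $q$, they need $\lambda\sqrt q\geq\nr{\adag}_2$. Soft thresholding biases each large coefficient by about $\lambda$, so for $q$ of order $S$ these results concern coarse estimates of $\adag$. Accurate recovery calls for a threshold at the level of the noise. In~\cite[Sec.~IV-C]{brr13} it is suggested that such a threshold can be reached by an exponential decay while the active set stays small, but no proof is given.

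We treat small and decreasing thresholds under an RIP condition that cannot be weakened. The analysis rests on one observation: a state of the network that moves slowly is sparse. It is then enough to control the velocity of the state, and this can be done even while many nodes are active.

Section~\ref{sec:back} reviews earlier guarantees. Section~\ref{sec:main} states the deterministic results: Theorem~\ref{th:global} for a constant threshold, Theorem~\ref{th:decay} for a decreasing one, and Theorem~\ref{th:large} for the large thresholds of~\cite{brr13}. Section~\ref{sec:cs} turns to random matrices, and Section~\ref{sec:sharp} gives lower bounds. The proofs are in the appendices.

\section{Background and Related Work}
\label{sec:back}

We write $\nr{\cdot}$ for the Euclidean and operator norms, and $G=\Phi^T\Phi$. The columns of $\Phi$ need not be normalized.

\subsection{Existing guarantees for sparse recovery}

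\begin{definition}
For $0<\delta<1$, the matrix $\Phi$ has the RIP with parameters $(s,\delta)$ if $\nr{G_{JJ}-I}\leq\delta$ for every principal submatrix $G_{JJ}$ with $|J|\leq s$.
\end{definition}

\subsubsection{$\ell_1$-minimizers}
Cai and Zhang~\cite{cai} proved that constrained $\ell_1$-minimization recovers all $S$-sparse signals under the RIP of order $S+k$ with
\begin{equation}
\delta<\sqrt{\frac{k}{S+k}}
\label{eq:sharp}
\end{equation}
for $k\geq S/3$, and that the constant is asymptotically sharp in this range. Zhang~\cite{zhang} recently obtained error bounds of optimal order for the minimizer of \eqref{eq:V} under the sharp recovery condition. Bounds on the \emph{support} of the minimizer have needed more. Foucart, Tadmor and Zhong~\cite{ftz} obtain, for example, fewer than $4S$ nonzero entries from $\delta<0.4$ at order $4S$, and fewer than $11S$ from $\delta<0.7$ at order $11S$; see also~\cite{foucart}. For low-rank matrices without noise, McRae~\cite{mcrae} bounds the rank by $1+25\delta^2$ times the true rank when $\delta\leq1/16$. For Gaussian matrices, Wainwright~\cite{wainwright} located the transition for recovery of the signed support at $2S\log(N-S)$ measurements.

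\subsubsection{Digital solvers}
Orthogonal Matching Pursuit (OMP) selects only correct indices under \eqref{eq:sharp} with $k=1$, and this is sharp~\cite{mo}. For a fixed signal it needs $O(S\log N)$ Gaussian measurements~\cite{tropp}, and asymptotically $2S\log N$ suffice~\cite{fletcher}. The closest digital counterpart of Theorem~\ref{th:decay} is the homotopy method of Xiao and Zhang~\cite{xiao}, which has sparse iterates and a geometric rate under a restricted eigenvalue condition. The idea of keeping the optimality residual below a fraction of a decreasing threshold appears there.

\subsection{The Locally Competitive Algorithm}

\subsubsection{Dynamics}
With time measured in units of the time constant of the circuit, the state $u$ and output $a$ obey
\begin{equation}
\dot u=-u+(I-G)a+\Phi^Ty,\qquad a=T_\lambda(u),
\label{eq:lca}
\end{equation}
where $T_\lambda(u)_j=\operatorname{sign}(u_j)\max\{|u_j|-\lambda,0\}$. The threshold is either a positive constant or a positive Lipschitz function of time. In the first case, the equilibrium belonging to $a^*$ is $u^*=a^*+\Phi^T(y-\Phi a^*)$.

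\subsubsection{Notation}
The support of $\adag$ is $\Gd$, with $|\Gd|=S\geq1$. The active set $\Gamma(t)$ is the support of $a(t)$. The set of \emph{false nodes} is
\[
\cF(t)=\{j\notin\Gd:\ |u_j(t)|\geq\lambda\}.
\]
Thus $|\cF(t)|<k$ implies $|\Gamma(t)|<S+k$, and for $k=1$ it implies $\Gamma(t)\subset\Gd$. The vector $x_J$ agrees with $x$ on $J$ and vanishes elsewhere, and $\Phi_J$ consists of the columns indexed by $J$.

\subsubsection{Convergence speed}
Exponential convergence was proved in~\cite{brr12}, at a rate governed by the conditioning of the active sets that are visited. By~\cite[Thm.~3]{brr13}, $|\Gamma(t)|\leq q$ for all $t$ if $\Phi$ has the RIP with parameters $(S+q,\delta)$, $\nr{u(0)}\leq\lambda\sqrt q$, and
\begin{equation}
(1-3\delta)\lambda\sqrt q\geq(1+\delta)\bigl(\nr{\adag}+\sqrt{1-\delta}\,\nr{\epsilon}\bigr).
\label{eq:old1}
\end{equation}
The best later bound known to us is~\cite[Thm.~2]{brr15}. For a static signal and $u(0)=0$, its hypothesis reads
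\begin{equation}
(1-2\delta)\lambda\sqrt q\geq\nr{\adag}+\sqrt{1+\delta}\,\nr{\epsilon}.
\label{eq:old2}
\end{equation}
For a firing-rate version of the LCA, Centorrino et al.~\cite{centorrino} showed that a linear phase of convergence is followed by an exponential one, which starts in a neighborhood of the equilibrium where the system contracts. Theorem~\ref{th:global} has the same two phases, with times given by the CS parameters alone. Systems that settle in a fixed time also exist (see~\cite{wu} and its references), but their dynamics differ from \eqref{eq:lca}.

\section{Bounding the Active Set}
\label{sec:main}

Fix an integer $1\leq k\leq N-S$. Let $\cD$ be the family of sets $\Delta\supset\Gd$ with $|\Delta|=S+k$, and define the norm $\nD{x}=\max_{\Delta\in\cD}\nr{x_\Delta}$. When $\Phi$ has the RIP with parameters $(S+k,\delta)$, we put
\begin{align*}
\gamma&=\sqrt{k(1-\delta^2)}-\delta\sqrt S, & m&=1-\delta,\\
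\sigma&=\nD{\Phi^T\epsilon}, & \rho&=\gamma\lambda-\sigma .
\end{align*}
Condition \eqref{eq:sharp} says exactly that $\gamma>0$. The noise level $\sigma$ is at most $\sqrt{1+\delta}\,\nr{\epsilon}$ and at most $\sqrt{S+k}\,\nr{\Phi^T\epsilon}_\infty$. We also use
\[
\bd=\max_{|J|\leq S+2k-1}\nr{G_{JJ}-I}.
\]
No assumption is made on $\bd$. It always satisfies $\bd\leq3\delta$ (Lemma~\ref{lem:order}).

The first theorem places no restriction on the initial state or on the size of the signal. Without noise, it applies to every $\lambda>0$.

\begin{theorem}
\label{th:global}
Let $\Phi$ have the RIP with parameters $(S+k,\delta)$ satisfying \eqref{eq:sharp}, and let $\lambda>\sigma/\gamma$ be constant. Then $a^*$ is unique. Put $D=\nr{u(0)-u^*}$; if $u(0)=0$, one may instead put $D=\nr{y}/\sqrt m$. Define
\[
t_0=\frac{2D}{\rho},\qquad t_1=\frac{4D}{\rho}+\frac2m\log\frac{10}{m}.
\]
Then
\begin{align}
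\nr{a(t)-a^*}&\leq\frac{\rho}{m}\,e^{-m(t-t_0)/2}, && t\geq t_0,\label{eq:rate1}\\
|\cF(t)|&<k, && t\geq t_1,\label{eq:few}\\
\nr{a(t)-a^*}&\leq\frac{\rho}{m}\,e^{-(1-\bd)(t-t_1)}, && t\geq t_1.\label{eq:rate2}
\end{align}
Moreover, $\nr{u(t)-u^*}=O(e^{-(1-\delta)t})$ as $t\to\infty$.
\end{theorem}

The proof is in Appendix~\ref{app:global}. For $k=S$, the theorem gives fewer than $2S$ active nodes as soon as $\delta<1/\sqrt2$ at order $2S$. At order $31S$, where the worked example in~\cite{brr13} asks for $\delta\leq0.23$, it allows $\delta=0.98$. Applied to the constant trajectory $u=u^*$, it also improves the support bounds for $a^*$ quoted in Section~\ref{sec:back}.

When $\lambda$ is small and constant, a transient with many active nodes cannot be avoided in general (Section~\ref{sec:sharp}). A decreasing threshold removes it, under the same RIP condition. Let $K=1+\bd^2/m$ and
\begin{equation}
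\kappa_0=\max\left\{\frac{\gamma\sqrt m}{17K\sqrt k},\ \frac{(1-\bd)\gamma}{\gamma+2\bd\sqrt{S+k}}\right\}.
\label{eq:kappa}
\end{equation}

\begin{theorem}
\label{th:decay}
Let $\Phi$ have the RIP with parameters $(S+k,\delta)$ satisfying \eqref{eq:sharp}, and let $u(0)=0$. Suppose that $0\leq-\dot\lambda\leq\kappa\lambda$ almost everywhere for some $\kappa<\kappa_0$, and that
\[
\gamma\lambda(0)\geq3\sqrt K\,\nr{y},\qquad \gamma\lambda(t)\geq2\sigma\quad\text{for all }t.
\]
Then, for all $t\geq0$,
\begin{equation}
|\cF(t)|<k,\qquad \nr{a(t)-\adag}\leq\frac{\sqrt S+\gamma}{m}\,\lambda(t).
\label{eq:track}
\end{equation}
If $\lambda$ is constant from a time $t_f$ on, and $a^*$ is the minimizer for that value, then for $t\geq t_f$
\begin{equation}
\nr{a(t)-a^*}\leq\frac{\gamma\lambda(t_f)\sqrt K}{2m}\,e^{-(t-t_f)/(2K)}.
\label{eq:after}
\end{equation}
\end{theorem}

The proof is in Appendix~\ref{app:decay}. Without noise, the choice $\lambda(t)=\lambda(0)e^{-\kappa t}$ drives the output to $\adag$ itself at rate $\kappa$. The first term in \eqref{eq:kappa} is bounded below by a positive function of $\delta$ and $k/S$. The second tends to $1$ as $\delta\to0$ with $k/S$ fixed.

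The third theorem returns to the setting of~\cite{brr13}, for a network started at rest. It does not assume \eqref{eq:sharp}.

\begin{theorem}
\label{th:large}
Let $u(0)=0$ and let $\lambda$ be constant.
\begin{enumerate}
\item Suppose $L\geq1$ and $\nr{\Phi_J}\leq L$ whenever $|J|=q$. If
\begin{equation}
\lambda\sqrt q\geq L\nr{y},
\label{eq:large1}
\end{equation}
then $|\Gamma(t)|<q$ for all $t\geq0$.
\item Suppose $\Phi$ has the RIP with parameters $(S+k,\delta)$. If
\begin{equation}
\lambda\geq\frac{\delta\,(\nr{y}+\nr{\epsilon})}{\sqrt{k(1-\delta)}}+\nr{\Phi_{\Gd^c}^T\epsilon}_\infty,
\label{eq:large2}
\end{equation}
then $|\cF(t)|<k$ for all $t\geq0$.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:large}. Each of \eqref{eq:old1} and \eqref{eq:old2} implies \eqref{eq:large1} with $L=\sqrt{1+\delta}$, because then $L\nr y\leq(1+\delta)\nr{\adag}+\sqrt{1+\delta}\,\nr{\epsilon}$. Part~1 uses neither the sparsity of $\adag$ nor a lower isometry bound. Part~2 gains a factor $\delta$ on the signal. For $k=1$ and $\epsilon=0$ it improves~\cite[Thm.~2]{brr13}, which requires $(1-\alpha\delta\sqrt S)\lambda\geq\alpha\delta\nr{\adag}$ with $\alpha=(1+\delta)/(1-\delta)^2$.

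\section{Application to Compressed Sensing Matrices}
\label{sec:cs}

\subsection{Guarantees for all sparse signals}

\subsubsection*{Measurements}
Take $k=S$ and fix $\delta<1/\sqrt2$. A normalized subgaussian matrix has the RIP with parameters $(2S,\delta)$ with high probability once $M$ exceeds a constant times $S\log(eN/S)$~\cite[Thm.~5.65]{vershynin}. On this event Theorems~\ref{th:global} and~\ref{th:decay} hold for all $S$-sparse signals, with $\gamma$ proportional to $\sqrt S$.

\subsubsection*{Noise level}
Both theorems then allow any final threshold above $C\nr{\Phi^T\epsilon}_\infty$, where $C$ depends only on $\delta$. The resulting error is $O(\sqrt S\,\nr{\Phi^T\epsilon}_\infty)$ at the smallest such threshold, however large the signal is.

\subsection{No false nodes for a fixed signal}

Excluding all false nodes through the RIP takes on the order of $S^2\log(N/S)$ measurements in~\cite{brr13}. For a fixed signal and a decreasing threshold, far fewer suffice.

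\begin{theorem}
\label{th:gauss}
Fix $\adag$, $\epsilon$, $0<\eta\leq1/4$, and a threshold with limit $\lambda_\infty>0$ such that
\[
0\leq-\dot\lambda\leq\eta\lambda,\qquad \eta\sqrt S\,\lambda(0)\geq2(\nr{\adag}+\nr{\epsilon}).
\]
Let $\Phi$ have independent $\mathcal N(0,1/M)$ entries, where $M\geq36S/\eta^2$, and let $u(0)=0$. Put
\[
\Lambda=\log\frac{\lambda(0)}{\lambda_\infty},\qquad
\chi=\left(\frac{(1-\eta)^5M}{S+\nr{\epsilon}^2/\lambda_\infty^2}\right)^{1/2}.
\]
Outside an event of probability at most
\[
2e^{-\eta^2M/72}+6N(1+\Lambda)(1+\chi)^2e^{-\chi^2/2},
\]
we have $\cF(t)=\emptyset$ and $\nr{a(t)-\adag}\leq2(\lambda(t)\sqrt S+\nr{\epsilon})$ for all $t\geq0$.
\end{theorem}

The proof is in Appendix~\ref{app:gauss}. Given $c>2$, choose $\eta$ with $c(1-\eta)^5>2$. If $\Lambda\leq N^{o(1)}$, the failure probability tends to zero as $N\to\infty$ whenever
\[
M\geq c\,(S+\nr{\epsilon}^2/\lambda_\infty^2)\log N .
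\]
The leading constant for the whole trajectory is thus the one found in~\cite{wainwright} for the minimizer alone.

\subsection{Convergence time}

Take again $k=S$, a fixed $\delta<1/\sqrt2$, a final threshold $\lambda\geq2\sigma/\gamma$, and $u(0)=0$. Consider the time needed to reach $\nr{a(t)-a^*}\leq\zeta\lambda\sqrt S$, for $0<\zeta\leq1/2$. With a constant threshold, Theorem~\ref{th:global} bounds it by
\[
O\Bigl(\frac{\nr y}{\lambda\sqrt S}+\log\frac1\zeta\Bigr).
\]
With a threshold that decays exponentially until it reaches $\lambda$, Theorem~\ref{th:decay} bounds it by
\[
O\Bigl(\log\Bigl(2+\frac{\nr y}{\lambda\sqrt S}\Bigr)+\log\frac1\zeta\Bigr).
\]
The implied constants depend only on $\delta$.

\section{Sharpness}
\label{sec:sharp}

The following examples have $\epsilon=0$ and a constant threshold. They are constructed in Appendix~\ref{app:sharp}.

\begin{theorem}
\label{th:sharp}
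\begin{enumerate}
\item Let $S,k\geq1$ and $\sqrt{k/(S+k)}<\delta<1$. There are a matrix with the RIP with parameters $(S+k,\delta)$ and an $S$-sparse signal such that, for all small $\lambda$, every trajectory has $k$ active false nodes at all large times. If $S,k\geq2$, the columns have unit norm.
\item For all $q\geq1$ and $L\geq1$ there are a matrix with $\nr{\Phi}=L$ and a signal such that $q$ nodes become active from rest whenever \eqref{eq:large1} fails.
\item For every matrix with $N\geq2M$ and every $S\leq M$, there is a signal with $S$ nonzero entries such that, from rest,
\begin{equation}
\nr{a(t)-\adag}\geq\frac{\nr{\adag}}{\sqrt2}-\lambda\sqrt{2M}\,(1+t)
\label{eq:lower}
\end{equation}
for all $\lambda$ and $t$. If the matrix satisfies the hypothesis of Theorem~\ref{th:global}, then at any fixed time $t>4/m^2$ more than $k$ false nodes are active when $\lambda$ is small enough.
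\end{enumerate}
\end{theorem}

Parts~1 and~2 show that the constants in \eqref{eq:sharp} and \eqref{eq:large1} are optimal. By part~3, a constant threshold can cost time of order $\nr{\adag}/(\lambda\sqrt M)$ as $\lambda\to0$. For $k=S$ this matches Theorem~\ref{th:global} up to a factor of order $\sqrt{M/S}$. Decreasing the threshold therefore reduces the time from order $1/\lambda$ to order $\log(1/\lambda)$.

\section{Conclusions}

The constant $\sqrt{k/(S+k)}$ is the exact RIP boundary for the LCA to settle with fewer than $k$ false nodes. Below it, the network converges exponentially after an explicit time from any state, and a decreasing threshold keeps the whole trajectory sparse. We have not optimized the numerical constants in $t_1$ and $\kappa_0$. The fastest admissible decay rate remains open, as does the factor $\sqrt{M/S}$ between the two bounds on the transient.

\appendices

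\section{Dynamics of the Nodes}

Write $p=u-a$, $r=y-\Phi a$ and $v=\dot u$, so that $v=\Phi^Tr-p$. By the definition of $T_\lambda$, the pair $x=a$, $p=u-a$ satisfies
\begin{equation}
|p_j|\leq\lambda,\qquad p_jx_j=\lambda|x_j|
\label{eq:opt}
\end{equation}
for all $j$. On the other hand, a vector $x$ minimizes $V_b=V-\ip{b}{\cdot}$ if and only if \eqref{eq:opt} holds for all $j$ with $p=\Phi^T(y-\Phi x)+b$. In that case, for every $x'$,
\begin{equation}
V_b(x')-V_b(x)=\half\nr{\Phi(x'-x)}^2+\lambda\nr{x'}_1-\ip{p}{x'}.
\label{eq:gap}
\end{equation}
In particular, \emph{the output $a(t)$ minimizes $V_b$ for $b=-v(t)$.}

The right side of \eqref{eq:lca} is Lipschitz, so there is a unique global solution, and $a,p,v$ are locally Lipschitz. Differential identities and inequalities below hold for almost every $t$. The derivative of a Lipschitz function vanishes almost everywhere on its zero set. With $z=\operatorname{sign}(a)$, this gives $\dot a=v_\Gamma-\dot\lambda z$, and hence
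\begin{align}
\dot v&=-v+(I-G)\dot a,\label{eq:vdot}\\
\tfrac{d}{dt}V(a)&=-\nr{\dot a}^2-\dot\lambda\ip{z}{\dot a}+\dot\lambda\nr{a}_1 .\label{eq:Vdot}
\end{align}
For constant $\lambda$ we recover the known fact that $V(a(t))$ is nonincreasing~\cite{rozell}. In that case $\half a_j^2$ and the Huber function $\half p_j^2+\lambda|a_j|$ are $C^1$ functions of $u_j$, with derivatives $a_j$ and $p_j$.

Put $n=\nD{v}$ and $\ell=|\dot\lambda|\sqrt{S+k}$. When $|\cF(t)|<k$, the set $\Gamma$ lies in a member of $\cD$, and $|\Gamma\cup\Delta|\leq S+2k-1$ for all $\Delta\in\cD$. At such times \eqref{eq:vdot} gives
\begin{equation}
\dot n\leq-n+\bd\nr{\dot a},\qquad \nr{\dot a}\leq n+\ell .
\label{eq:ndot}
\end{equation}

\section{Lemmas}

In this appendix $\Phi$ has the RIP with parameters $(S+k,\delta)$, and $\rho>0$. The angle estimate in the first proof is a form of the Kantorovich--Wielandt inequality. The use of a spare zero coordinate to certify global optimality is the vector version of an argument in~\cite{journee}; see also~\cite{zhang}.

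\begin{lemma}
\label{lem:sparse}
If $\nD{b}<\rho$, then $V_b$ has a unique minimizer $x(b)$. The vector $p=\Phi^T(y-\Phi x(b))+b$ has fewer than $k$ entries of modulus $\lambda$ outside $\Gd$, and
\begin{equation}
\nr{x(b)-\adag}\leq(\sqrt S+\gamma)\lambda/m .
\label{eq:err}
\end{equation}
Consequently, $n(t)<\rho$ implies $a(t)=x(-v(t))$ and $|\cF(t)|<k$.
\end{lemma}

\begin{IEEEproof}
Put $w=b+\Phi^T\epsilon$, so that $\nD{w}<\gamma\lambda$. For $\Delta\in\cD$, the RIP shows that $V_b$ has a unique minimizer $x^\Delta$ among vectors supported on $\Delta$. With $h=x^\Delta-\adag$, it satisfies \eqref{eq:opt} on $\Delta$ for $p=w-Gh$.

We claim that $|p_j|<\lambda$ for some $j$ in $F=\Delta\setminus\Gd$. Suppose not, so that $\nr{p_F}=\lambda\sqrt k$. Let $g\neq0$ be the vector supported on $\Delta$ with $(Gg)_\Delta=p_F$. Then
\[
\ip{g}{Gh}=\ip{p_F}{h}=\lambda\nr{x^\Delta_F}_1\geq0,
\]
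and therefore
\begin{equation}
\ip{g}{p}\leq\ip{g}{w}<\gamma\lambda\nr g .
\label{eq:contra}
\end{equation}
The RIP gives $\nr{g-p_F}\leq\delta\nr g$. Hence both $g_{\Gd}$ and the component of $g$ orthogonal to $p_F$ have norm at most $\delta\nr g$. Since $\ip{g}{p_F}=\nr{\Phi g}^2>0$, we obtain
\begin{align*}
\ip{g}{p}&=\ip{g}{p_F}+\ip{g}{p_{\Gd}}\\
&\geq\sqrt{1-\delta^2}\,\nr g\,\lambda\sqrt k-\delta\nr g\,\lambda\sqrt S=\gamma\lambda\nr g .
\end{align*}
This contradicts \eqref{eq:contra} and proves the claim.

Now choose $\Delta$ to minimize $V_b(x^\Delta)$, and put $x=x^\Delta$. By the claim, $x$ has fewer than $k$ nonzero entries outside $\Gd$. Every index thus belongs to some $\Delta'\in\cD$ that contains the support of $x$. For each such $\Delta'$ we have $x=x^{\Delta'}$, by the choice of $\Delta$. So \eqref{eq:opt} holds at every index, and $x$ is a global minimizer.

If $k$ or more indices outside $\Gd$ had $|p_j|=\lambda$, we could choose such a $\Delta'$ with $\Delta'\setminus\Gd$ among them, against the claim. Hence there are fewer than $k$, and $\{j:|p_j|=\lambda\}$ lies in a member of $\cD$. By \eqref{eq:gap}, any minimizer $x'$ is supported on this set and has $\Phi x'=\Phi x$, so $x'=x$. Finally, $p_jh_j\geq0$ outside $\Gd$, which gives
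\[
m\nr h^2\leq\ip{h}{w-p}\leq(\gamma+\sqrt S)\lambda\nr h
\]
and proves \eqref{eq:err}.
\end{IEEEproof}

The next proof follows a piecewise affine path of minimizers, as in homotopy methods~\cite{efron}. Note that $a^*=x(0)$. For $s\geq0$, define
\[
\varphi(s)=\max_{0\leq\beta\leq\rho}\Bigl(\beta s-\frac{\beta^2}{2m}\Bigr).
\]

\begin{lemma}
\label{lem:growth}
If $\nD b<\rho$, then
\begin{equation}
\nr{x(b)-a^*}\leq\frac{\nD b}{m},\quad V(x(b))-V(a^*)\leq\frac{\nD b^2}{2m}.
\label{eq:PL}
\end{equation}
For every $x\in\R^N$,
\begin{equation}
V(x)-V(a^*)\geq\varphi(\nr{x-a^*}).
\label{eq:growth}
\end{equation}
\end{lemma}

\begin{IEEEproof}
Let $X(\theta)=x(\theta b)$ for $0\leq\theta\leq1$. Take a set $J$ contained in a member of $\cD$ and signs $z\in\{\pm1\}^J$. Consider the vector $x$ supported on $J$ that solves
\[
G_{JJ}x=(\Phi^Ty+\theta b)_J-\lambda z .
\]
It is affine in $\theta$. The conditions $z_jx_j\geq0$ on $J$ and $|p_j|\leq\lambda$ off $J$ define a closed, possibly empty, interval of values of $\theta$, on which $x=X(\theta)$. By Lemma~\ref{lem:sparse}, these finitely many intervals cover $[0,1]$. So $X$ is continuous and piecewise affine, with $X'=G_{JJ}^{-1}b_J$ on each piece. It follows that
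\[
\nr{X'}\leq\frac{\nD b}{m},\qquad 0\leq\ip{b}{X'}\leq\frac{\nD b^2}{m},
\]
and $\frac{d}{d\theta}V(X)=\theta\ip{b}{X'}$. Integration gives \eqref{eq:PL}. It also gives, for every $x$,
\begin{align*}
V_b(x)-V_b(a^*)&\geq V_b(X(1))-V_b(X(0))\\
&=-\int_0^1(1-\theta)\ip{b}{X'}\,d\theta\geq-\frac{\nD b^2}{2m}.
\end{align*}
For $x\neq a^*$, take $b=\beta(x-a^*)/\nr{x-a^*}$ with $0\leq\beta<\rho$. Then $\nD b\leq\beta$, and the supremum over $\beta$ yields \eqref{eq:growth}.
\end{IEEEproof}

The last lemma is a standard comparison of isometry constants of different orders.

\begin{lemma}
\label{lem:order}
We have $\bd\leq3\delta$.
\end{lemma}

\begin{IEEEproof}
Let $x$ be a unit vector whose support has size $d$, where $S+k<d\leq S+2k-1$. Let $A=G-I$, with diagonal part $A_0$, and put $\theta=(S+k-1)/(d-1)\geq1/2$. Average the inequality $|x_J^TAx_J|\leq\delta\nr{x_J}^2$ over all subsets $J$ of the support with $S+k$ elements. This gives $|\theta x^TAx+(1-\theta)x^TA_0x|\leq\delta$. Since $\nr{A_0}\leq\delta$, we get $|x^TAx|\leq(2-\theta)\delta/\theta\leq3\delta$.
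\end{IEEEproof}

\section{Proof of Theorem~\ref{th:global}}
\label{app:global}

The function $E$ below is the Bregman distance of $\half\nr{\cdot}^2+\lambda\nr{\cdot}_1$. A potential of this form is used for linearized Bregman dynamics in~\cite{osher}.

\begin{IEEEproof}
Uniqueness follows from Lemma~\ref{lem:sparse}. Let $p^*=u^*-a^*$, and put $\ta=a-a^*$, $\tp=p-p^*$ and $\tu=u-u^*$. Then $v=-\tp-G\ta$. By \eqref{eq:opt}, $\tp_ja_j\geq0$ and $-\tp_ja_j^*\geq0$ for every $j$. For $\Delta\in\cD$, define the nonnegative functions
\begin{align*}
E&=\half\nr{\ta}^2-\ip{\tp}{a^*},\\
H_\Delta&=\half\nr{\tp_\Delta}^2+\ip{\tp_\Delta}{a},\\
W&=V(a)-V(a^*)=\half\nr{\Phi\ta}^2+\ip{\tp}{a},
\end{align*}
where the last equality is \eqref{eq:gap}. The $j$th term of $E$ equals $\half a_j^2-\half(a_j^*)^2-a_j^*\tu_j$, so its derivative in $u_j$ is $\ta_j$. The $j$th terms of $E$ and $H_\Delta$ add up to $\half\tu_j^2$, so the latter has derivative $\tp_j$. Using $\nr{\Phi_\Delta}^2\leq2$, we find
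\begin{align}
\dot E&=-\nr{\Phi\ta}^2-\ip{\tp}{\ta}\leq-W+\ip{\tp}{a^*}\leq-W,\label{eq:Edot}\\
\dot H_\Delta&=-\nr{\tp_\Delta}^2-\ip{\Phi\tp_\Delta}{\Phi\ta}\nonumber\\
&\leq-\half\nr{\tp_\Delta}^2+\nr{\Phi\ta}^2\leq-H_\Delta+2W.\label{eq:Hdot}
\end{align}

\emph{Initial values.} For either choice of $D$,
\begin{equation}
E(0)+H_\Delta(0)\leq D^2/2.
\label{eq:init}
\end{equation}
This is clear for $D=\nr{\tu(0)}$. If $u(0)=0$, put $r^*=y-\Phi a^*$. By Lemma~\ref{lem:sparse}, the RIP applies to $a^*$. Since $p^*=\Phi^Tr^*$ and $1+\delta\leq1/m$, twice the left side of \eqref{eq:init} is
\begin{multline*}
\nr{a^*}^2+2\lambda\nr{a^*}_1+\nr{p^*_\Delta}^2\\
\leq\frac{\nr{\Phi a^*}^2+2\ip{\Phi a^*}{r^*}+\nr{r^*}^2}{m}=\frac{\nr y^2}{m}.
\end{multline*}

\emph{Decay of the error.} Let $R=\sqrt{2E}\geq\nr{\ta}$. Since $\varphi'(s)=\min\{ms,\rho\}\leq s$, inequalities \eqref{eq:growth} and \eqref{eq:Edot} give
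\begin{align*}
-\dot E&\geq\varphi(\nr{\ta})+\half(R^2-\nr{\ta}^2)\\
&\geq\varphi(R)\geq\half R\min\{mR,\rho\}.
\end{align*}
Thus $\dot R\leq-\half\min\{mR,\rho\}$ while $R>0$. As $R(0)\leq D$, we have $R(t_0)\leq\rho/m$, and then
\begin{equation}
R(t)\leq(\rho/m)\,e^{-m(t-t_0)/2}\qquad(t\geq t_0).
\label{eq:R}
\end{equation}
This proves \eqref{eq:rate1}.

\emph{Decay of the velocity.} By \eqref{eq:Edot} and \eqref{eq:Hdot}, $H_\Delta+2E$ is nonincreasing, so $H_\Delta\leq D^2$ at all times. Also $\int_s^\infty W\leq E(s)$, and $W$ is nonincreasing. For $t\geq s+1$ it follows that
\[
H_\Delta(t)\leq D^2e^{-(t-s)}+R(s)^2,\qquad 2W(t)\leq R(s)^2.
\]
Since $\nr{v_\Delta}\leq\nr{\tp_\Delta}+\sqrt2\,\nr{\Phi\ta}$, we conclude that
\[
n(t)\leq\sqrt2\,\bigl(De^{-(t-s)/2}+2R(s)\bigr).
\]
Choose $s=t_0+(2/m)\log(6/m)$, so that $R(s)\leq\rho/6$ by \eqref{eq:R}. For $t\geq t_1$ we have $t-s\geq2D/\rho+1$, and so
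\[
De^{-(t-s)/2}\leq De^{-D/\rho}e^{-1/2}\leq\rho e^{-3/2}.
\]
Hence $n(t)\leq\sqrt2\,(e^{-3/2}+1/3)\rho<\rho$, and Lemma~\ref{lem:sparse} gives \eqref{eq:few}. For $t\geq t_1$, \eqref{eq:ndot} now gives $\dot n\leq-(1-\bd)n$. Together with \eqref{eq:PL}, this proves \eqref{eq:rate2}.

\emph{Asymptotic rate.} The bounds on $R$ and $H_\Delta$ show that $u\to u^*$. By Lemma~\ref{lem:sparse}, one set $\Delta\in\cD$ contains $\{j:|u_j^*|\geq\lambda\}$, so it contains the support of $\ta$ at all large times. We have
\begin{equation}
\dot{\tu}=-\tu+(I-G)\ta,\qquad |\ta_j|\leq|\tu_j| .
\label{eq:contract}
\end{equation}
Restricting to $\Delta$ and using the RIP gives $\nr{\ta}\leq\nr{\tu_\Delta}=O(e^{-mt})$. Since $m<1$, integrating \eqref{eq:contract} gives $\nr{\tu}=O(e^{-mt})$.
\end{IEEEproof}

\section{Proof of Theorem~\ref{th:decay}}
\label{app:decay}

\begin{IEEEproof}
We show that $n<\gamma\lambda/2$ at all times. Since $\gamma\lambda/2\leq\rho$, Lemma~\ref{lem:sparse} then gives \eqref{eq:track}. Initially,
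\begin{equation}
Kn(0)^2\leq2K\nr y^2\leq\tfrac29\gamma^2\lambda(0)^2,
\label{eq:start}
\end{equation}
so the inequality holds at $t=0$. Suppose that it first fails at time $t'$. On $[0,t')$ we may use \eqref{eq:ndot}, as well as \eqref{eq:PL} with $b=-v$. There are two cases, one for each term in \eqref{eq:kappa}.

Suppose $\kappa$ is less than the second term. This means that $2\bd\kappa\sqrt{S+k}<(1-\bd-\kappa)\gamma$. By \eqref{eq:ndot},
\[
\frac{d}{dt}\frac n\lambda\leq-(1-\bd-\kappa)\frac n\lambda+\bd\kappa\sqrt{S+k}.
\]
So $n/\lambda$ is bounded on $[0,t')$ by a constant less than $\gamma/2$, a contradiction.

Suppose instead that $\kappa$ is less than the first term. Let $a^*(t)$ be the minimizer for $\lambda(t)$, and let $W=V(a)-V(a^*)$, with $V$ taken at $\lambda(t)$. The minimum of $V$ is a concave function of $\lambda$. Its derivative is $\nr{a^*}_1$, because the minimizer is unique. By Lemmas~\ref{lem:sparse} and~\ref{lem:growth},
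\[
\nr{a^*}_1-\nr a_1\leq\sqrt{S+k}\,\nr{a-a^*}\leq\sqrt{S+k}\;n/m .
\]
Put $s=\nr{\dot a}$. Since $\dot\lambda\leq0$, identity \eqref{eq:Vdot} yields
\[
\dot W\leq-s^2+\ell s+\ell n/m .
\]
Define $Q=n^2+2\bd^2W$. By \eqref{eq:PL}, $n^2\leq Q\leq Kn^2$. By \eqref{eq:ndot},
\begin{align}
\dot Q&\leq-2n^2+2\bd ns-2\bd^2s^2+2\bd^2\ell s+2\bd^2\ell n/m\nonumber\\
&\leq-n^2+\bd^2\ell^2+2\bd^2\ell n/m\label{eq:Qdot}\\
&\leq-\half n^2+\bd^2\ell^2(1+2\bd^2/m^2)\nonumber\\
&\leq-\frac{Q}{2K}+\frac{2K}{m}\bd^2\ell^2 .\nonumber
\end{align}
Lemma~\ref{lem:order} and \eqref{eq:sharp} give $\bd\ell\leq3\sqrt k\,\kappa\lambda$. Also $\kappa\leq1/(8K)$, since $\gamma\leq\sqrt k$. Therefore
\[
\frac{d}{dt}\frac{Q}{\lambda^2}\leq-\frac1{4K}\frac{Q}{\lambda^2}+\frac{18Kk\kappa^2}{m}.
\]
With \eqref{eq:start} and the bound on $\kappa$, this shows that on $[0,t')$
\[
\frac{n^2}{\lambda^2}\leq\frac Q{\lambda^2}\leq\max\Bigl\{\frac29,\frac{72}{289}\Bigr\}\gamma^2<\frac{\gamma^2}4,
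\]
again a contradiction.

Hence $n<\gamma\lambda/2$ at all times, and \eqref{eq:Qdot} is valid in both cases. For $t\geq t_f$ we have $\ell=0$, so $\dot Q\leq-Q/K$. Since $Q(t_f)\leq K\gamma^2\lambda(t_f)^2/4$ and $\nr{a-a^*}\leq\sqrt Q/m$, we obtain \eqref{eq:after}.
\end{IEEEproof}

\section{Proof of Theorem~\ref{th:large}}
\label{app:large}

\begin{IEEEproof}
For a set $J$, let $U_J=\half\nr{p_J}^2+\lambda\nr{a_J}_1$. Then $U_J(0)=0$ and $\dot U_J=\ip{p_J}{v}$. If $|u_j|\geq\lambda$ throughout $J$, then $U_J\geq\lambda^2|J|/2$. Since $V(a(t))$ is nonincreasing,
\begin{equation}
\half\nr r^2+\lambda\nr a_1\leq\half\nr y^2 .
\label{eq:energy}
\end{equation}

For part~1, let $|J|=q$. By \eqref{eq:energy}, \eqref{eq:large1} and $L\geq1$,
\begin{align*}
\dot U_J&=-\nr{p_J}^2+\ip{\Phi p_J}{r}\leq-\half\nr{p_J}^2+\half L^2\nr r^2\\
&\leq-\half\nr{p_J}^2-L^2\lambda\nr a_1+\half L^2\nr y^2\\
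&\leq-U_J+\half\lambda^2q .
\end{align*}
Thus $U_J(t)\leq(1-e^{-t})\lambda^2q/2$, and the nodes of $J$ are never all active.

For part~2, let $U$ be the maximum of $U_F$ over sets $F\subset\Gd^c$ of size $k$. Suppose that $t'$ is the first time with $|\cF|\geq k$. For almost every $t<t'$ we have $\dot U=\dot U_F$ for a maximizing set $F$. This set contains $\cF(t)$, because the Huber function is strictly increasing in $|u_j|$. So $h=a-\adag$ is supported on $\Gd\cup F$, and by \eqref{eq:energy}
\[
\sqrt m\,\nr h\leq\nr{\Phi h}=\nr{\epsilon-r}\leq\nr y+\nr\epsilon .
\]
Write $v=-p-h+w$ with $w=(I-G)h+\Phi^T\epsilon$. The RIP and \eqref{eq:large2} give $\nr{w_F}\leq\lambda\sqrt k$. Hence
\[
\dot U\leq-\nr{p_F}^2-\lambda\nr{a_F}_1+\lambda\sqrt k\,\nr{p_F}\leq-U+\half\lambda^2k .
\]
It follows that $U(t')<\lambda^2k/2$, a contradiction.
\end{IEEEproof}

\section{Proof of Theorem~\ref{th:gauss}}
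\label{app:gauss}

We run the network on $\Gd$ alone and check that the other nodes would stay silent. This device is used for minimizers in~\cite{wainwright}, for OMP in~\cite{tropp,fletcher}, and for Bregman dynamics in~\cite{osher}. The bound along a curve is a variant of Rice's method for level crossings.

\begin{IEEEproof}
With probability at least $1-2e^{-Ms^2/2}$, all singular values of $\Phi_{\Gd}$ lie within $\sqrt{S/M}+s$ of $1$~\cite[Cor.~5.35]{vershynin}. For $s=\eta/6$ this gives $\nr{G_{\Gd\Gd}-I}\leq\eta$. Condition on such a $\Phi_{\Gd}$. Let $a,p,v,r$ refer to the LCA with dictionary $\Phi_{\Gd}$, started at rest. These functions do not depend on the other columns.

Put $w=\nr v/(\lambda\sqrt S)$ and $\mu=-\dot\lambda/\lambda\in[0,\eta]$. Then $w(0)\leq\eta$, $\int_0^\infty\mu=\Lambda$, and $\nr{\dot a}\leq(w+\mu)\lambda\sqrt S$. By \eqref{eq:vdot},
\[
\dot w\leq-w+\eta(w+\mu)+\mu w\leq-w/2+\eta\mu .
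\]
Hence $w\leq\eta$ and $\int_0^\infty w\leq(1+\Lambda)/2$. In particular,
\begin{equation}
\nr{\Phi_{\Gd}^Tr}=\nr{p+v}\leq(1+\eta)\lambda\sqrt S .
\label{eq:corr}
\end{equation}
Since $G_{\Gd\Gd}(a-\adag)=\Phi_{\Gd}^T(\epsilon-r)$, the stated error bound holds for the reduced network.

The component of $r$ orthogonal to the range of $\Phi_{\Gd}$ has norm at most $\nr\epsilon$. With \eqref{eq:corr}, this gives $\nr r\leq Z\lambda$, where
\[
Z^2=(1-\eta)^{-3}\bigl(S+\nr\epsilon^2/\lambda_\infty^2\bigr).
\]
So the curve $c(t)=r(t)/(Z\lambda(t))$ lies in the unit ball. Since $Z^2\geq(1+\eta)S$, it satisfies $\nr{\dot c}\leq w+2\mu$, and its length is at most $3(1+\Lambda)$.

For $j\notin\Gd$, the vector $g=\sqrt M\,\Phi_j$ is standard Gaussian. Shifting its mean gives
\begin{align*}
\mathbb E\bigl[|\ip{g}{\dot c}|\,e^{\chi\ip gc}\bigr]
&=e^{\chi^2\nr c^2/2}\,\mathbb E|\ip{g+\chi c}{\dot c}|\\
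&\leq e^{\chi^2/2}(1+\chi)\nr{\dot c}.
\end{align*}
The supremum of $e^{\chi\ip{g}{c(t)}}$ is at most its initial value plus its total variation. Therefore
\[
\mathbb E\sup_{t\geq0}e^{\chi\ip{g}{c(t)}}\leq3(1+\Lambda)(1+\chi)^2e^{\chi^2/2}.
\]
Apply Markov's inequality at the level $e^{\chi^2}$, and take a union bound over $j$ and the two signs of $g$. Note that $\chi=(1-\eta)\sqrt M/Z$. Outside an event of the stated probability, we obtain $|\Phi_j^Tr(t)|\leq(1-\eta)\lambda(t)$ for all $t\geq0$ and $j\notin\Gd$.

For $s\leq t$ we have $\lambda(s)\leq e^{\eta(t-s)}\lambda(t)$. So the functions
\[
u_j(t)=\int_0^te^{-(t-s)}\Phi_j^Tr(s)\,ds,\qquad j\notin\Gd,
\]
satisfy $|u_j(t)|<\lambda(t)$. Together with the reduced state they solve \eqref{eq:lca}, and by uniqueness this is the trajectory of the full network.
\end{IEEEproof}

\section{Proof of Theorem~\ref{th:sharp}}
\label{app:sharp}

\begin{IEEEproof}
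Let $\mathbf 1$ be the vector of ones.

\emph{Part 1.} Take $N=S+k$ and $F=\Gd^c$. Put $e=\mathbf 1_{\Gd}/\sqrt S$, $f=\mathbf 1_F/\sqrt k$ and $\omega=\sqrt{1-\delta^2}$. Let $G$ act on the span of $e,f$ by the matrix
\[
\begin{pmatrix}1-\delta^2&\delta\omega\\ \delta\omega&1+\delta^2\end{pmatrix},
\]
whose eigenvalues are $1\pm\delta$. If $S\geq2$, let $G$ multiply vectors supported on $\Gd$ and orthogonal to $e$ by $1+\delta^2/(S-1)$. If $k\geq2$, let it multiply vectors supported on $F$ and orthogonal to $f$ by $1-\delta^2/(k-1)$. Then $\nr{G-I}=\delta$, and $G$ has unit diagonal when $S,k\geq2$.

Take $\Phi=G^{1/2}$ and $\adag=\mathbf 1_{\Gd}$, and consider $x=\adag-\lambda G^{-1}\mathbf 1$. Its entries on $F$ equal $-\lambda\gamma/(\omega\sqrt k)$, which is positive because now $\gamma<0$. Its other entries are positive for small $\lambda$. Since $\Phi^T(y-\Phi x)=\lambda\mathbf 1$, condition \eqref{eq:opt} shows that $x=a^*$. By \eqref{eq:contract} and $\nr{I-G}<1$, every trajectory converges to $u^*$.

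\emph{Part 2.} Take $N=q$, $\adag=\mathbf 1$, and any $\Phi$ with $\nr\Phi=L$ and $G\mathbf 1=L^2\mathbf 1$. Then $\nr y=L\sqrt q$, so \eqref{eq:large1} fails exactly when $\lambda<L^2$. Below threshold, $u(t)=(1-e^{-t})L^2\mathbf 1$. If $\lambda<L^2$, all nodes reach the threshold together with positive velocity.

\emph{Part 3.} Let $P$ be the orthogonal projector onto the null vectors of $\Phi$ that are supported on the first $2M$ coordinates. Its trace is at least $M$. Choose $S$ of these coordinates uniformly at random, and give $\adag$ independent random signs on them. Then $\mathbb E\nr{P\adag}^2\geq\nr{\adag}^2/2$, so some choice has $\nr{P\adag}\geq\nr{\adag}/\sqrt2$. Since $P\Phi^T=0$, we have $P\dot u=-Pp$, and $\nr{Pp}\leq\lambda\sqrt{2M}$. Thus
\[
\nr{Pa(t)}=\nr{Pu(t)-Pp(t)}\leq\lambda\sqrt{2M}\,(1+t),
\]
which proves \eqref{eq:lower}.

Under the hypothesis of Theorem~\ref{th:global}, \eqref{eq:Edot} and \eqref{eq:init} give $2tW(t)\leq\nr y^2/m\leq2\nr{\adag}^2/m$. Also $V(a^*)\leq\lambda\nr{\adag}_1$. So $h=a(t)-\adag$ satisfies
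\[
\nr{\Phi h}^2\leq2V(a(t))\leq2\lambda\nr{\adag}_1+\frac{2\nr{\adag}^2}{mt}.
\]
For fixed $t>4/m^2$ and small $\lambda$, this and \eqref{eq:lower} give $\nr{\Phi h}^2<m\nr h^2$. By the RIP, $h$ has more than $S+k$ nonzero entries, so more than $k$ false nodes are active.
\end{IEEEproof}

\end{document}
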